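\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,noline]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Red}{\mathit{Red}}
\newcommand{\Greedy}{\mathrm{Greedy}}

\title{A Short Proof of the Single-Sample\\ Prophet Inequality for Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"utting, Fusco, Lazos, Leonardi, and Reiffenh\"auser proved that prices
taken from a greedy matching on one sample per edge are $16$-competitive for
online matching in general graphs with edge arrivals. We give a short proof of
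this theorem, for the same algorithm and against an adversary who sees all
realizations. The idea is to repeat the smaller of the two draws of each edge
infinitely often. The split into samples and real weights then becomes an
independent fair coloring, and the theorem follows by comparing three
matchings. Their two results for bipartite vertex arrivals follow in a few
more lines.
\end{abstract}

\section{Introduction}

In online weighted matching, the edges of a graph are offered over time, and
each is kept or discarded before the next one is seen. The kept edges must be
pairwise disjoint, and their total weight should be large. No constant fraction
of the optimum can be guaranteed when both the weights and the order are
arbitrary, so the algorithm needs some prior information.

\paragraph{Prophet Inequalities.}
One option is to draw the weights independently from known distributions. For
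selecting a single element, half of the expected optimum is then
achievable~\cite{KS77,SC84}. Constant fractions are also achievable for
matching with edge arrivals~\cite{GW19,EFGT20}.

\paragraph{The Single-Sample Paradigm.}
Azar, Kleinberg, and Weinberg~\cite{AKW14} asked what remains possible if each
distribution is replaced by one sample from it. For a single element, nothing
is lost in the worst case~\cite{RWW20}. For matching, D\"utting et
al.~\cite{DFLLR21} analyzed a natural rule: compute the greedy matching on the
samples, price each vertex at the weight of its matched edge, and accept an
arriving edge if both endpoints are free and it beats both prices. Their main
theorem says that this rule is $16$-competitive in general graphs.

\subsection{Results and Techniques}

We reprove that theorem in full (Theorem~\ref{thm:edge}), with the same
constant. The difficulty in the existing analysis is that the two draws of an
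edge are linked: if the larger is the real weight, the smaller must be the
sample. Our proof rests on two observations.

First, \emph{repeating the smaller draw removes this link}. Replace an edge
with draws $a>b$ by parallel copies of weights $a,b,b,b,\dots$, and color each
copy red or blue with its own fair coin. The first red and the first blue copy
carry $a$ and $b$ in uniformly random order, exactly as the sample and the real
weight do. The whole analysis can thus be done with independent colors.

Second, \emph{the relevant coins can be named in advance}. We need that a
price-beating copy has no lighter price-beating neighbor with probability at
least $1/4$. To see this, pretend that all its lighter neighbors are red.
Greedy takes at most two of them, and it suffices that those really are red.

As a result, we need no offline simulation with deferred coin flips, no
analysis of which edge greedy meets next, and no vertex-by-vertex accounting of
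safe edges. The same claims give the other two theorems of~\cite{DFLLR21}: a
ratio of $8$ for bipartite vertex arrivals (Theorem~\ref{thm:vertex}) and a
truthful mechanism with ratio $16$ (Theorem~\ref{thm:truthful}).

\subsection{Related Work}

The algorithms and theorems below are those of D\"utting et
al.~\cite{DFLLR21}, and so is the plan of protecting an edge from lighter
neighbors with probability $1/4$. Caramanis et al.~\cite{CFPP21} independently
obtained a ratio of $32$. The merged paper~\cite{CDF22} gives a detailed proof
of the ratio $16$, using an offline simulation and a case analysis for the
probability that an edge is safe for one of its endpoints.

Greedy prices, and the use of a coin to balance sampled against price-beating
edges, appear in the work of Korula and P\'al~\cite{KP09} on secretary
problems. Kaplan, Naori, and Raz~\cite{KNR22} refined that analysis through a
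sequential red/blue coloring process. Our live copies and our matching $L$ are
the analogues of their active nodes and qualifying edges. For edge arrivals
they reach the better ratio $11.66$, but with a different algorithm. It comes
from a reduction to order-oblivious secretary algorithms, which obtains
independence by ignoring either the sample or the real weight of every edge.
We obtain independence without changing the algorithm.

Conditioning on the two draws of each element is due to Rubinstein, Wang, and
Weinberg~\cite{RWW20}. Replacing a random variable by many pieces, only for the
analysis, is in the spirit of Harb's sharding~\cite{Harb23}, which writes it as
a maximum of independent variables. We are not aware of an earlier use of the
repetition described above.

Recently, Kaplan and Naori~\cite{KN26} obtained the optimal single-sample ratio
of $2$ for vertex arrivals when the order is fixed before the weights are
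drawn. That result covers neither edge arrivals nor the stronger adversary
considered here.

\section{Preliminaries}

Let $G=(V,E)$ be a finite graph. Each edge $e$ has an unknown distribution
$D_e$ on $[0,\infty)$, from which a sample $s_e$ and a real weight $r_e$ are
drawn. All $2|E|$ draws are independent. As in~\cite{DFLLR21}, ties are broken
uniformly at random: each draw carries an independent uniform tag in $[0,1]$,
and equal draws are compared by their tags. Two edges \emph{touch} if they
share an endpoint. In particular, an edge touches itself.

\paragraph{General graph and edge arrivals.}
The algorithm receives all samples in advance. The edges then arrive one at a
time. On seeing $r_e$, the algorithm decides for good whether $e$ joins its
matching $M$.

\paragraph{Bipartite graph with vertex arrivals.}
Here every edge joins a buyer to an item, and the buyers arrive one at a time.
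A buyer reveals the real weights of all her edges and is at once either given a
free item or dismissed.

\paragraph{Competitive analysis.}
Let $w(M)=\sum_{e\in M}r_e$, and let $\OPT$ be the largest real weight of a
matching in $G$. An algorithm is \emph{$\alpha$-competitive} if
$\alpha\cdot\E{w(M)}\ge\E{\OPT}$. The arrival order may depend on all draws and
tags. We use the following standard fact twice.

\begin{claim}\label{cl:charge}
If $X$ is a matching and every $x\in X$ touches some $y\in Y$ with
$w(y)\ge w(x)\ge 0$, then $w(X)\le 2\,w(Y)$.
\end{claim}
\begin{proof}
Charge each $x$ to such a $y$. Each $y$ is charged at most once per endpoint.
\end{proof}

The \emph{greedy matching} $M_S$ is built by scanning the edges in decreasing
order of their samples and taking each edge that touches none taken before. Put
$w(M_S)=\sum_{e\in M_S}s_e$. Every edge touches an edge of $M_S$ whose sample
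is at least as large, so Claim~\ref{cl:charge} applies to an optimal matching
for the samples. Since samples and real weights have the same law,
\begin{equation}\label{eq:greedy}
  \E{\OPT}\le 2\,\E{w(M_S)}.
\end{equation}

\section{Edge Arrival in General Graphs}\label{sec:edge}

Algorithm~\ref{alg:edge} is the rule of~\cite{DFLLR21}. A price inherits the
tag of its sample, and the price $0$ of a vertex not covered by $M_S$ ranks
below every draw. Let
\[
  E'=\bigl\{e=\{u,v\}\in E:\ r_e>\max\{p_u,p_v\}\bigr\}
\]
be the set of price-beating edges. For every arrival order, the output is a
maximal matching in $E'$. We use nothing else about it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Greedy Prices~\cite{DFLLR21}}\label{alg:edge}
Compute $M_S$ and set $M=\emptyset$\;
For each vertex $v$, set $p_v=s_e$ if $v\in e\in M_S$, and $p_v=0$ if $M_S$
does not cover $v$\;
\For{each arriving edge $e=\{u,v\}$}{
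  \If{$r_e>\max\{p_u,p_v\}$ and $e$ touches no edge of $M$}{
    add $e$ to $M$\;
  }
}
\Return $M$\;
\end{algorithm}

\paragraph{Equivalent coloring.}
Let $a_e>b_e$ be the two draws of $e$. For the analysis, replace $e$ by
parallel \emph{copies} $e_1,e_2,e_3,\dots$ with weights
\[
  w(e_1)=a_e,\qquad w(e_2)=w(e_3)=\dots=b_e .
\]
List all copies in decreasing order of their draws, and copies of the same draw
by increasing index. ``Earlier'' and ``later'' always refer to this list. Color
$e_1$ red if $a_e$ is the sample and blue otherwise, and color $e_2,e_3,\dots$
with fresh fair coins.

Condition on all pairs $(a_e,b_e)$, including their tags. This fixes the list.
Because $s_e$ and $r_e$ are exchangeable, \emph{the colors are now independent
and fair}. Probabilities of events about copies are taken under this
conditioning.

Almost surely every edge has copies of both colors. Whichever color $e_1$ gets,
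\emph{the first red copy of $e$ carries $s_e$ and the first blue copy carries
$r_e$}. We identify edges of $M_S$ with their first red copies, and edges of
$M$ with their first blue copies.

For a set $X$ of copies, let $\Greedy(X)$ be the matching obtained by scanning
$X$ in list order and taking each copy that touches none taken before. Only the
first copy of an edge in $X$ can be taken, so this is a finite procedure, and
$M_S=\Greedy(\Red)$, where $\Red$ is the set of red copies.

Call a copy \emph{live} if no earlier copy in $M_S$ touches it. The live red
copies form $M_S$. Let $B$ be the set of live blue copies. Whether a copy $x$
is live depends only on the colors of earlier copies, so
\begin{equation}\label{eq:balance}
  \Prob{x\in B}=\tfrac12\,\Prob{x\text{ is live}}=\Prob{x\in M_S}.
\end{equation}

\begin{claim}\label{cl:live}
An edge is in $E'$ if and only if its first blue copy is in $B$, and this holds
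if and only if some copy of it is in $B$.
\end{claim}
\begin{proof}
We have $e\in E'$ exactly when no edge of $M_S$ touching $e$ has a sample above
$r_e$, that is, when the first blue copy of $e$ is live. Moreover, if a copy of
$e$ is live, then so are all earlier copies of $e$.
\end{proof}

\begin{claim}\label{cl:pretend}
Let $x$ be a copy and $U$ a set of vertices. Given the colors of $x$ and of all
earlier copies, with probability at least $2^{-|U|}$ no copy in $B$ later than
$x$ has an endpoint in $U$.
\end{claim}
\begin{proof}
Let $N$ be the set of copies later than $x$ with an endpoint in $U$, and fix
all colors outside $N$. This determines the matching $T=\Greedy(\Red\cup N)$.
It has at most $|U|$ copies in $N$, and with probability at least $2^{-|U|}$
they are all red. In that case the run producing $T$ rejected every blue copy
in $N$. Deleting rejected copies does not change a greedy run, so
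$T=\Greedy(\Red)=M_S$. Every blue copy in $N$ was therefore rejected because of
an earlier copy in $M_S$, and is not live.
\end{proof}

\begin{theorem}\label{thm:edge}
Algorithm~\ref{alg:edge} is $16$-competitive for edge arrivals in general
graphs. More generally, if $M$ is any maximal matching in $E'$, chosen with
knowledge of all draws, then
\[
  16\cdot\E{w(M)}\ge\E{\OPT}.
\]
\end{theorem}
\begin{proof}
Let $L$ consist of the copies in $B$ that touch no later copy in $B$. Of two
distinct touching copies in $B$, the earlier is not in $L$, so $L$ is a
matching. By Claim~\ref{cl:live} and the maximality of $M$, each $x\in L$
touches some $y\in M\subseteq B$. This $y$ is not later than $x$, so
$w(y)\ge w(x)$. Claim~\ref{cl:charge} gives $w(L)\le 2\,w(M)$.

The event $x\in B$ is determined by the colors of $x$ and of earlier copies.
Claim~\ref{cl:pretend}, applied to the two endpoints of $x$,
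and~\eqref{eq:balance} thus give
\[
  \Prob{x\in L}\ \ge\ \tfrac14\,\Prob{x\in B}\ =\ \tfrac14\,\Prob{x\in M_S}.
\]
Multiply by $w(x)\ge0$, sum over all copies, and average over the pairs
$(a_e,b_e)$. Together with~\eqref{eq:greedy}, this yields
\[
  \E{\OPT}\ \le\ 2\,\E{w(M_S)}\ \le\ 8\,\E{w(L)}\ \le\ 16\,\E{w(M)}.\qedhere
\]
\end{proof}

\section{Vertex Arrival in Bipartite Graphs}

For vertex arrivals, the algorithm of~\cite{DFLLR21} keeps the same prices.
Each buyer \emph{requests} her heaviest edge in $E'$, if she has one, and the
request is granted if its item is still free.

\begin{theorem}\label{thm:vertex}
This algorithm is $8$-competitive for bipartite graphs with vertex arrivals.
\end{theorem}
\begin{proof}
Call a copy \emph{leading} if it is the earliest live copy at its buyer. This
depends only on the colors of earlier copies. The copies in $M_S$ are live and
have distinct buyers, so the leading copies weigh at least $w(M_S)$ in total.

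Let $K$ consist of the leading blue copies whose item lies in no later copy
in $B$. Claim~\ref{cl:pretend}, applied to the item of $x$, gives
$\Prob{x\in K}\ge\frac12\cdot\frac12\,\Prob{x\text{ is leading}}$. Hence
$\E{w(K)}\ge\frac14\E{w(M_S)}$.

By Claim~\ref{cl:live}, each $x\in K$ is requested by its buyer, so its item is
matched by some $y\in M\subseteq B$. This $y$ is not later than $x$, so
$w(y)\ge w(x)$. The copies in $K$ have distinct items, so $w(M)\ge w(K)$. Now
apply~\eqref{eq:greedy}.
\end{proof}

\section{Truthful Bipartite Matching}

The mechanism of~\cite{DFLLR21} offers buyer $i$ each free item $j$ at the
price $\max\{p_i,p_j\}$. Among the free items whose price her reported value
beats, she receives one of largest reported value minus price, if there is any,
and pays its price.

\begin{theorem}\label{thm:truthful}
This mechanism is truthful and $16$-competitive.
\end{theorem}
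\begin{proof}
The offer does not depend on the buyer's report, and a true report gets her a
best option, so the mechanism is truthful. It selects only edges of $E'$. For
each $\{i,j\}\in E'$, either $j$ is taken when $i$ arrives or $i$ receives some
item. The output is thus a maximal matching in $E'$, and
Theorem~\ref{thm:edge} applies.
\end{proof}

\section{Conclusion}

Once the smaller draw of each edge is repeated, the ratio $16$ is the product
of three elementary factors: $2$ from the optimum to $M_S$, $4$ from $M_S$ to
$L$, and $2$ from $L$ to $M$. For hypergraphs whose edges have at most $k$
vertices, the same proof gives $k\cdot2^k\cdot k$. The repetition itself uses
nothing about matchings and may simplify other analyses of greedy thresholds.
We do not determine the exact competitive ratio of Algorithm~\ref{alg:edge}.

\end{document}
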